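\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The height of cyclotomic polynomials]{A short proof of Bzd\c{e}ga's bound on the height of cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a product of $k$ distinct odd primes. Bzd\c{e}ga showed that the Bateman--Pomerance--Vaughan bound on the height of $\Phi_n$ can be multiplied by $(C+o(1))^{2^k}$, where $C<0.9541$. We give a short, self-contained proof of this theorem, with a smaller constant and no error term. In particular, the factor $2^{1-2^{k-3}}$ is admissible.

The companion bounds for inverse cyclotomic polynomials and for divisors of $x^n-1$ follow with the same smaller constant.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n=p_1\cdots p_k$, where $k\ge1$ and $p_1<\dots<p_k$ are odd primes. We write the $n$-th cyclotomic polynomial and its reciprocal as
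$$\Phi_n(x)=\sum_{t\ge0}a_n(t)x^t,\qquad \frac1{\Phi_n(x)}=\sum_{t\ge0}c_n(t)x^t.$$
The inverse cyclotomic polynomial $\Psi_n(x)=(1-x^n)/\Phi_n(x)$ has degree less than $n$. Hence its coefficients are $c_n(0),\dots,c_n(n-1)$, and $c_n$ has period $n$. We extend $c_n$ periodically to all integers and put
$$A_n=\max_t|a_n(t)|,\qquad S_n=\sum_t|a_n(t)|,\qquad C_n=\max_t|c_n(t)|.$$
Thus $A_n$ and $C_n$ are the heights of $\Phi_n$ and $\Psi_n$. The largest height of a divisor of $x^n-1$ in $\mathbb Z[x]$, studied in \cite{PR,Kap2}, is denoted by $B_n$.

The classical estimates for few primes are $A_{pq}=1$ (A.~Migotti \cite{Mig}), $A_{pqr}<p$ (A.~S.~Bang \cite{Bang}) and $A_{pqrs}<p^3q$ (D.~M.~Bloom \cite{Bloom}). For arbitrary $k$, P.~T.~Bateman, C.~Pomerance and R.~C.~Vaughan \cite{BPV} obtained
\begin{equation}\label{bpv}
A_n\le M_k\le n^{2^{k-1}/k-1},\qquad\text{where}\quad M_k=\prod_{i=1}^{k-2}p_i^{2^{k-i-1}-1}.
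\end{equation}

Let $\epsilon_k$ and $\epsilon_k^{inv}$ be the suprema of $A_n/M_k$ and $C_n/M_k$ over all $n$ with $k$ prime factors. The main theorem of B.~Bzd\c{e}ga \cite{Bzd1} says that
\begin{equation}\label{goal}
\log\epsilon_k\le 2^k\log(C+o(1))\qquad(k\to\infty),
\end{equation}
where
$$C=\left(\frac34\epsilon_3^{3/2}d\rho^{1/4}\right)^{1/32},\quad d=\sup_{p<q<r}\frac{S_{pqr}}{p^2qr},\quad \rho=\prod_{i=0}^\infty\left(\frac{2i+5}{2i+6}\right)^{1/2^i}.$$
His estimates of $\epsilon_3$ and $d$ give $C<0.9541$. The proof factors $\Phi_n$ into a power series and cyclotomic polynomials of lower order, bounds the coefficients of the series by Sperner's theorem, and solves a recursion involving central binomial coefficients. The same factorization and coefficient bound underlie his later estimate for the case $p_1\to\infty$ \cite{Bzd3}, to which we return in the last section.

We prove (\ref{goal}) without these steps, and with $C$ replaced by
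$$D=(d/2)^{1/16}.$$
Theorem \ref{main} is our main result. The other three theorems are the counterparts of the remaining theorems of \cite{Bzd1}.

\begin{theorem}\label{main}
For every $k\ge4$,
$$\epsilon_k\le\frac{\epsilon_3}{d}\,D^{2^k}\le 2^{1-2^{k-3}}.$$
Moreover, $D\le2^{-1/8}<0.9171$ and $D<C$. In particular, (\ref{goal}) holds.
\end{theorem}

\begin{theorem}\label{inv}
For every $k\ge4$ we have $\epsilon_k^{inv}\le(2\epsilon_3/d)\,D^{2^k}$.
\end{theorem}

\begin{theorem}\label{div}
The bound $B_n\le\eta_k\,n^{(3^k-1)/(2k)-1}$ holds with
$$\eta_k=2d^{1-2^k}D^{3^k-1}=(D+o(1))^{3^k}.$$
\end{theorem}

\begin{theorem}[Bzd\c{e}ga; conjectured in \cite{BPV}]\label{phi}
$M_k\le\varphi(n)^{2^{k-1}/k-1}$.
\end{theorem}

For small $k$, Theorem \ref{main} gives
$$\epsilon_4\le\frac12,\qquad\epsilon_5\le\frac18,\qquad\epsilon_6\le\frac1{128},$$
where \cite{Bzd1} has $\frac34$, $\frac{135}{512}$ and $\frac{18225}{262144}$. It is now known that $\epsilon_3=2/3$ \cite{ZZ,JMRSV}. We do not need this fact, but it lowers our constants to $\frac13$, $\frac1{12}$ and $\frac1{192}$.

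As in \cite{BPV}, we adjoin one prime at a time. Bzd\c{e}ga observed that the method of \cite{BPV} gives (\ref{goal}) with a constant larger than $C$. To get below $C$, we use the fact that each coefficient of $\Phi_{mp}$ is a partial sum of a sum equal to zero. This fact is known: see N.~Kaplan \cite{Kap1} and J.~Zhao and X.~Zhang \cite{ZZ} for three primes, and A.~Al-Kateeb, H.~Hong and E.~Lee \cite{AHL} in general. Our contribution is to turn it into a bound on $S_{mp}$ which does not pass through the height. After normalization, each new prime then squares the previous bound.

\section{Preliminaries}

We keep track of one more quantity,
$$T_n=\frac12\sum_{t=0}^{n-1}|c_n(t)|.$$

\begin{lemma}\label{tool}
If $m>1$ and $p$ is a prime not dividing $m$, then
$$A_{mp}\le A_mT_m,\qquad S_{mp}\le pS_mT_m,\qquad T_{mp}\le S_mT_m.$$
\end{lemma}

Let $n_j=p_1\cdots p_j$ and $n_0=1$. For $1\le j\le k$ put
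$$\alpha_j=\frac{A_{n_j}}{M_j},\qquad\sigma_j=\frac{S_{n_j}}{n_jM_j},\qquad\tau_j=\frac{T_{n_j}}{n_{j-1}M_j}.$$
Then $\epsilon_j$ and $d$ are the suprema of $\alpha_j$ and $\sigma_3$ over all choices of the primes. In this notation the primes disappear from Lemma \ref{tool}.

\begin{lemma}\label{rec}
For $1\le j<k$,
$$\alpha_{j+1}\le\alpha_j\tau_j,\qquad\sigma_{j+1}\le\sigma_j\tau_j,\qquad\tau_{j+1}\le\sigma_j\tau_j.$$
\end{lemma}

The initial saving comes from a result of L.~Carlitz \cite{Car}. We include the usual proof, which uses the expansion of $\Phi_{pq}$ found in \cite{Len,LL}.

\begin{lemma}\label{binary}
For distinct primes $p$ and $q$ we have $S_{pq}\le pq/2$.
\end{lemma}

\begin{proof}
Write $pq+1=up+vq$ with $0<u<q$ and $0<v<p$. Then
$$(1-x)(1-x^{pq})=(1-x^{up})(1-x^{vq})-x(1-x^{(q-u)p})(1-x^{(p-v)q}).$$
Division by $(1-x^p)(1-x^q)$ expresses $\Phi_{pq}$ as a sum of $uv+(q-u)(p-v)=2uv-1$ terms $\pm x^t$. Since $up\ne vq$, we have $4uvpq\le(pq+1)^2-1$, that is, $2uv-1\le pq/2$.
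\end{proof}

\section{Proof of Lemmas \ref{tool} and \ref{rec}}

\begin{proof}[Proof of Lemma \ref{tool}]
The identity $\Phi_{mp}(x)=\Phi_m(x^p)/\Phi_m(x)$ gives, for $t\ge0$,
\begin{equation}\label{head}
a_{mp}(t)=\sum_{0\le i\le t/p}a_m(i)\,c_m(t-ip).
\end{equation}
Replace $t$ by $t+mp$. The left side becomes zero. Since $c_m$ has period $m$ and $a_m(i)=0$ for $i\ge m$, we get
$$0=\sum_{i=0}^{m-1}a_m(i)\,c_m(t-ip).$$
In this sum the terms with $i\le t/p$ add up to $a_{mp}(t)$, so the others add up to $-a_{mp}(t)$. Therefore
\begin{equation}\label{half}
|a_{mp}(t)|\le\frac12\sum_{i=0}^{m-1}|a_m(i)|\,|c_m(t-ip)|.
\end{equation}
For fixed $t$, the numbers $t-ip$ cover each residue class modulo $m$ once, so (\ref{half}) gives $A_{mp}\le A_mT_m$. For fixed $i$ and $0\le t<mp$, they cover each class $p$ times, so summing (\ref{half}) over $t$ gives $S_{mp}\le pS_mT_m$. Finally, the identity we started from can be written as
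\begin{equation}\label{psi}
\Psi_{mp}(x)=\Phi_m(x)\Psi_m(x^p),
\end{equation}
and the triangle inequality gives $T_{mp}\le S_mT_m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rec}]
Comparing the exponents of each prime, we see that $M_{j+1}=n_{j-1}M_j^2$. Apply Lemma \ref{tool} with $m=n_j$ and $p=p_{j+1}$, and divide its three inequalities by $M_{j+1}$, $n_{j+1}M_{j+1}$ and $n_jM_{j+1}$, respectively.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{inv}, \ref{div} and \ref{phi}}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Phi_p=1+x+\dots+x^{p-1}$ and $\Psi_p=1-x$, we have $\alpha_1=\sigma_1=\tau_1=1$. Lemma \ref{binary} says that $\sigma_2\le1/2$. Lemma \ref{rec} now gives
$$\alpha_2,\tau_2,\alpha_3\le1,\qquad\sigma_3,\tau_3\le1/2.$$
In particular, $\epsilon_3\le1$ and $d\le1/2$, so $D\le2^{-1/8}$. As $\alpha_3\le\epsilon_3$ and $\sigma_3\le d$, the next step gives $\alpha_4\le\epsilon_3/2$ and $\sigma_4,\tau_4\le d/2=D^{16}$. By Lemma \ref{rec} and induction,
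\begin{equation}\label{ind}
\sigma_j,\tau_j\le D^{2^j},\qquad\alpha_j\le\alpha_{j-1}\tau_{j-1}\le\frac{\epsilon_3}{d}\,D^{2^j}\qquad(4\le j\le k).
\end{equation}
Hence
$$\epsilon_k\le\frac{\epsilon_3}{d}\,D^{2^k}=\frac{\epsilon_3}2\left(\frac d2\right)^{2^{k-4}-1}\le2^{1-2^{k-3}}.$$

It remains to compare $D$ with $C$. The familiar coefficient $a_{105}(7)=-2$ shows that $\epsilon_3\ge2/3$, and clearly $\rho\ge(5/6)^2>2/3$. Thus
$$C^{32}>\frac34\left(\frac23\right)^2d=\frac d3>\frac{d^2}4=D^{32}.$$
So $D<C$, and (\ref{goal}) follows because $\epsilon_3/d$ does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
By (\ref{psi}), $C_{mp}\le2A_mT_m$. Hence $C_n/M_k\le2\alpha_{k-1}\tau_{k-1}$, and (\ref{ind}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
We follow the deduction in \cite{Bzd1}. The inequality $\epsilon_j\le D^{2^j}/d$ holds for $j\ge4$ by Theorem \ref{main}, and for $j\le3$ because $\epsilon_j\le1\le D^8/d$. So, by the second inequality in (\ref{bpv}), a divisor $m$ of $n$ with $j\ge1$ prime factors satisfies
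$$S_m\le mA_m\le d^{-1}D^{2^j}m^{2^{j-1}/j}.$$
There are $\binom kj$ such divisors, and their geometric mean is $n^{j/k}$. Up to sign, each divisor of $x^n-1$ is a product of distinct $\Phi_m$ with $m\mid n$. Since $S_1=2$,
\begin{align*}
B_n&\le A_n\prod_{m\mid n,\ m<n}S_m\le\frac2n\prod_{m\mid n,\ m>1}mA_m\\
&\le\frac2n\prod_{j=1}^k\left(d^{-1}D^{2^j}n^{2^{j-1}/k}\right)^{\binom kj}=\eta_k\,n^{(3^k-1)/(2k)-1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{phi}]
For $k\le2$ both sides equal $1$. Let $k\ge3$ and $e_i=2^{k-i-1}-1$. The sequences
$$\left(\tfrac12e_1,\tfrac12e_1,e_2,\dots,e_{k-1}\right)\quad\text{and}\quad(\log p_1,\log p_1,\log p_2,\dots,\log p_{k-1})$$
are oppositely ordered, their scalar product is $\log M_k$, and the first has mean $2^{k-1}/k-1$. Chebyshev's sum inequality gives
$$M_k\le(p_1^2p_2\cdots p_{k-1})^{2^{k-1}/k-1}.$$
The base is at most $\varphi(n)$. Indeed, $p_i\le p_{i+1}-1$ for $3\le i<k$, while $3\le p_1\le p_2-2$ implies
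\[
p_1^2p_2\le(p_1-1)\left(p_2-\tfrac12\right)p_2\le(p_1-1)(p_2^2-1)\le\varphi(p_1p_2p_3).\qedhere
\]
\end{proof}

\section{Concluding remarks}

We end with two observations on the best possible constant. Neither is used above.

First, the limit of $\epsilon_k^{2^{-k}}$ exists. Since $\sigma_j\le\alpha_j$, Lemma \ref{rec} gives $\alpha_{k+1}\le\alpha_k\tau_k\le\alpha_1\cdots\alpha_k$. So $P_k=\epsilon_1\cdots\epsilon_k$ satisfies $\epsilon_{k+1}\le P_k$ and $P_{k+1}\le P_k^2$. Thus $P_k^{2^{-k}}$ is nonincreasing and has a limit $\lambda$. It follows that $\epsilon_k^{2^{-k}}\to\sqrt\lambda$: use $\epsilon_k=P_k/P_{k-1}$ if $\lambda>0$, and $\epsilon_k\le P_{k-1}$ if $\lambda=0$.

This proves Conjecture 2 of \cite{Bzd2}. That conjecture concerns the upper limit of $A_n/M_k$ as $n\to\infty$ with $k$ fixed, but this upper limit equals $\epsilon_k$ by Kaplan's periodicity argument \cite{Kap3}. Namely, for fixed $m$ the sum (\ref{head}) depends only on $\lfloor t/p\rfloor$ and on the residues of $t$ and $p$ modulo $m$. Hence $A_{mp'}\ge A_{mp}$ for each of the infinitely many primes $p'>m$ with $p'\equiv p\pmod m$, while $M_k$ does not involve the largest prime.

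Second, one can do better when $k$ is fixed and $p_1\to\infty$. In this setting Bzd\c{e}ga \cite{Bzd3} reached the constant $0.859125$, using a count of lattice points in a simplex. That count combines well with Lemma \ref{rec}. Iterating $(1-x^m)\Phi_{mp}(x)=\Phi_m(x^p)\Psi_m(x)$ gives a form of his factorization,
$$\Phi_n(x)=\frac{1-x^n}{\prod_{j=1}^k(1-x^{n/p_j})}\prod_{j=1}^{k-1}\Psi_{n_j}(x^{n/n_{j+1}}).$$
The terms of degree less than $n/2$ in the expansion of the fraction correspond to the solutions of $\sum_jy_j/p_j<1/2$ in nonnegative integers. Their number is $(1+o(1))\,n/(2^kk!)$. Since $\Phi_n$ is palindromic of degree less than $n$,
$$S_n\le2\sum_{t<n/2}|a_n(t)|\le(1+o(1))\frac n{k!}\,T_{n_1}\cdots T_{n_{k-1}}.$$
Put $w_k=\tau_1\cdots\tau_{k-1}=T_{n_1}\cdots T_{n_{k-1}}/M_k$, so that $\sigma_k\le(1+o(1))w_k/k!$. We have $w_2=1$, and Lemma \ref{rec} gives
$$\alpha_k\le w_k,\qquad w_{k+2}\le w_{k+1}\tau_k\sigma_k\le(1+o(1))\,w_{k+1}^2/k!.$$
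Consequently
$$\limsup_{p_1\to\infty}\frac{A_n}{M_k}\le\prod_{j=1}^{k-2}(j!)^{-2^{k-2-j}}.$$
As $k\to\infty$, the $2^k$-th root of the right side tends to $\prod_{j\ge2}j^{-2^{-j-1}}=0.7757\ldots$. The lower bound in \cite{Bzd2} is about $0.71$. We do not know whether $0.7757\ldots$ is admissible in (\ref{goal}), where small primes are allowed.

\end{document}
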